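\documentclass[twoside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Surjective cellular automata need not lift periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq2$ we construct a surjective cellular automaton on $\Z^d$ under which a constant configuration has no periodic preimage. The automaton permutes the finite configurations, so it refutes two of the three implications between injectivity and surjectivity properties that are listed as open in Kari's survey. In fact no preimage is computable, and the set of preimages has maximal Medvedev degree.

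The example comes from two one-dimensional cellular automata $g,h$, with $g$ onto, for which the recursion $g(x_{t+1})=h(x_t)$ has no periodic or computable two-sided solution. Thus the periodic point found in the limit set of every cellular automaton can be avoided by an implicit rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lifting periodic points}

A factor map carries periodic points to periodic points, and one of the first things to ask about it is whether every periodic point of the image arises in this way. For maps defined on a one-dimensional shift of finite type (SFT) this is always so. In higher dimensions it fails, for the crude reason that an SFT may have no periodic points \cite{Ber}. It may even have no computable points \cite{Mye,Sim2}, and Hochman \cite{Hoc} showed that entropy, periodic data and Medvedev degree together do not determine when one SFT factors onto another; see also \cite{Bal}. These phenomena come from computations built into the systems. Here we consider the opposite extreme, where the systems are as simple as possible and any complexity must come from the map: factor maps from a full shift onto itself.

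Recall that a \emph{cellular automaton} (CA) is a continuous map $F:\Sigma^{\Z^d}\to\Sigma^{\Z^d}$ commuting with the shift, where $\Sigma$ is finite. A configuration is \emph{periodic} if its shift orbit is finite. If $F$ fixes the constant configuration with a distinguished symbol $q$, a configuration is called \emph{finite} when it equals $q$ at all but finitely many sites.

One may ask whether $F$ is injective, or surjective, on all configurations, on the finite ones, or on the periodic ones. The study of the relations between these six properties begins with the Garden of Eden theorem of Moore and Myhill \cite{Moo,Myh}. For $d=1$ they are all known. For $d\geq2$ they were examined by Durand \cite{Dur}, and Kari's survey \cite{Kar2} lists three implications as open:
\begin{enumerate}
\item[(A)] If $F$ is surjective, is it surjective on periodic configurations?
\item[(B)] If $F$ is surjective on finite configurations, is it surjective on periodic ones?
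\item[(C)] If $F$ is injective on periodic configurations, is it surjective on finite ones?
\end{enumerate}

There is some reason to expect a positive answer to (A). It holds by counting if $F$ is injective on periodic configurations. It holds for group homomorphisms, because periodic points are dense in group shifts \cite{KS}. Nor is it clear how aperiodic tiles could give a counterexample. Every SFT is the fiber of a CA over a constant configuration, but surjectivity requires the local equations $F(x)=y$ to be solvable for \emph{every} right-hand side. Kari's proof that surjectivity is undecidable \cite{Kar1} does use aperiodic tiles, but there the tiles are copied unchanged into the image.

Nevertheless, the answer to both (A) and (B) is negative.

\begin{thm}\label{thm:periodic}
For every $d\geq2$ there is a surjective CA on $\Z^d$ which permutes the finite configurations, and under which some constant configuration has no periodic preimage.
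\end{thm}

Periodicity cannot be replaced by any weaker form of regularity that implies computability. Measured by Medvedev degree (see section \ref{sec:defs}), the fiber can be as complicated as any SFT.

\begin{thm}\label{thm:medvedev}
In theorem \ref{thm:periodic} one can arrange that the set of preimages of the constant configuration has maximal Medvedev degree. In particular, no preimage is computable.
\end{thm}

A variant of the construction gives:

\begin{thm}\label{thm:undecidable}
For $d\geq2$, no algorithm decides, given a surjective CA on $\Z^d$ and a constant configuration, whether the configuration has a periodic preimage.
\end{thm}

\subsection{Implicit cellular automata}

It is shown in \cite{Hoc} that CA can model a large class of dynamical systems on their limit sets, subject to one restriction: the limit set always contains a periodic point. Indeed, the recursion $x_{t+1}=h(x_t)$ preserves the finite set of constant configurations.

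Consider instead an \emph{implicit} recursion
\begin{equation}\label{eq:implicit}
g(x_{t+1})=h(x_t),
\end{equation}
where $g,h$ are one-dimensional CA and $g$ is onto. Every row $x_t$ has a successor. It has only boundedly many, and the successors of a periodic row are periodic \cite{Hed}. So this is a small departure from an ordinary CA, but it is enough to remove the restriction.

\begin{thm}\label{thm:implicit}
There are CA $g,h:\Sigma^\Z\to\Sigma^\Z$, with $g$ onto, such that the solutions $(x_t)_{t\in\Z}$ of \eqref{eq:implicit} form a $\Z^2$-SFT of maximal Medvedev degree. No solution is computable, and none is invariant under a non-zero translation of $\Z^2$.
\end{thm}

Theorems \ref{thm:periodic} and \ref{thm:medvedev} follow by considering the two-dimensional CA whose $t$-th output row is $g(x_t)-h(x_{t-1})$.

An aperiodic tile set usually enforces a hierarchy by forbidding everything else. In \eqref{eq:implicit} no initial row is forbidden, so the hierarchy has to assemble itself. Cells gather into colonies, and each colony simulates one cell of the next level. An ordinary CA cannot place colony boundaries in a row of identical cells, and this is the only purpose for which we use $g$. Inverting $g$ sends two one-bit signals across the row, one in each direction, and these break the symmetry between the cells that have raised a flag. All levels share the same two bits. A level whose colonies are complete has no further need for flags of its own, and the signals pass through it to serve the next level. The colonies have unequal lengths and their clocks are never synchronized. Because of this, every solution carries a faultless hierarchy.

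Colonies that simulate cells, and the idea that such a hierarchy can organize itself, are due to G\'acs \cite{Gac}, who breaks symmetry with randomness. T\"orm\"a \cite{Tor} used a related hierarchy to control all orbits of a deterministic CA. Our use of self-reference follows Durand, Romashchenko and Shen \cite{DRS}; see \cite{DR,CGPV} for later developments. Convergence from an arbitrary state is self-stabilization in the sense of Dijkstra \cite{Dij}, and our two signals carry out the standard sequential algorithm for a maximal independent set \cite{SRR}. The construction below does not depend on results from these papers.

\subsection*{Organization}

Section \ref{sec:defs} fixes notation. In section \ref{sec:runs} we introduce automata with delays and construct $g$ and $h$. Section \ref{sec:colonies} describes the formation of colonies, and section \ref{sec:simulation} the simulation. The theorems are proved in section \ref{sec:proofs}. Some questions are collected in section \ref{sec:problems}.

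\section{Definitions and notation}\label{sec:defs}

We write points of $\Z^2$ as $(i,t)$, call $i$ a \emph{cell} and $t$ a \emph{time}, and write $x_t=x(\cdot,t)$ for the rows of a configuration. A statement holds \emph{initially} if it holds at all sufficiently negative times.

The fiber of a CA over a constant configuration is an SFT. If a $\Z^2$-SFT contains a point fixed by a non-zero translation, then it contains a periodic point. This standard fact follows by applying the pigeonhole principle to strips parallel to the translation.

A set $P\subseteq\{0,1\}^\N$ is \emph{effectively closed} if some algorithm enumerates a set of forbidden words such that $P$ consists of the sequences with no forbidden prefix. After a computable recoding, every SFT is such a set. We say that $X$ \emph{computes} $P$ if there is one algorithm which, given any point of $X$ as an oracle, outputs a point of $P$. A non-empty effectively closed set has \emph{maximal Medvedev degree} if it computes every non-empty effectively closed set. Such sets exist, and they contain no computable point \cite{Sim1}.

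Fix a set $P$ of maximal degree for the rest of the paper. Let $\mathcal T$ be the set of words $u$ none of whose prefixes is forbidden during the first $|u|$ steps of the enumeration. Then $\mathcal T$ is closed under taking prefixes, contains words of every length, and is decidable in polynomial time. A sequence lies in $P$ if and only if all its prefixes lie in $\mathcal T$.

\section{Automata with delays}\label{sec:runs}

Each level of the hierarchy will be a line of automata of the following kind.

\begin{defn}
A \emph{rule} consists of a set of \emph{states} $S=\{0,1\}^p$, a finite set of \emph{messages} $M$, and maps
\[
\mu:S\to M,\qquad \varphi:S\to\{0,1\},\qquad f:S\times M\times M\times\{0,1\}\to S.
\]
A \emph{run} of the rule is a pair of maps $s:\Z^2\to S$ and $m:\Z^2\to\{0,1\}$ such that, for some \emph{delays} $\delta_i^\pm\in\{0,1,2\}$ and all $i,t$,
\begin{equation}\label{eq:run}
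s(i,t+1)=f\bigl(s(i,t),\ \mu(s(i-1,t-\delta_i^-)),\ \mu(s(i+1,t-\delta_i^+)),\ m(i,t)\bigr).
\end{equation}
We say that cell $i$ \emph{receives} these two messages at time $t$, and we call the transition from $t$ to $t+1$ \emph{step} $t$. The bit $m(i,t)$ is the cell's \emph{mark}. The cell is \emph{flagged} at time $t$ if $\varphi(s(i,t))=1$.
\end{defn}

The delays may depend on the cell but not on the time. The marks are an external input, of which we ask only the following.

\begin{defn}
A run is \emph{fair} if it has this property. Whenever the cells $i_1<\dots<i_5$ are initially flagged, and all other cells between $i_1$ and $i_5$ are initially unflagged, there is a $j\in\{2,3,4\}$ such that initially $m(i_j,t)=1$ and $m(i_{j+1},t)=0$.
\end{defn}

An implicit recursion can supply fair marks. Given a rule, let $\Sigma=S\times\{0,1\}^3$, regarded as a vector space over $\Z/2\Z$. For $x=(s,o,r,m)\in\Sigma^{\Z^2}$ consider the equations
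\begin{align}
s(i,t)&=f\bigl(s(i,t-1),\mu(s(i-1,t-1)),\mu(s(i+1,t-1)),m(i,t-1)\bigr),\label{eq:s}\\
o(i,t)&=m(i,t-1),\label{eq:o}\\
r(i,t)&=\begin{cases}o(i,t)&\text{if }\varphi(s(i,t))=1,\\ r(i+1,t)&\text{otherwise,}\end{cases}\label{eq:r}\\
m(i,t)&=\begin{cases}(1-m(i-1,t))(1-r(i+1,t))&\text{if }\varphi(s(i,t))=1,\\ m(i-1,t)&\text{otherwise.}\end{cases}\label{eq:m}
\end{align}
Define a CA $F$ on $\Sigma^{\Z^2}$ by letting $F(x)(i,t)$ be the vector of left sides minus right sides. The right sides of \eqref{eq:s} and \eqref{eq:o} involve only row $t-1$, and the other two involve only row $t$. Hence
\[
F(x)_t=g(x_t)-h(x_{t-1})
\]
for one-dimensional CA $g$ and $h$, and $F^{-1}(0)$ is the set of solutions of \eqref{eq:implicit}.

\begin{lem}\label{lem:onto}
Let $E\subseteq\Z^2$ be finite and $x,y\in\Sigma^{\Z^2}$. There is a unique $x'$ which agrees with $x$ off $E$ and satisfies $F(x')=y$ on $E$. Consequently $F$ and $g$ are onto.
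\end{lem}

\begin{proof}
Order the variables by time. Within a row put the variables $s$ and $o$ first, then the variables $r$ from right to left, and then the variables $m$ from left to right. In each of \eqref{eq:s}--\eqref{eq:m} the right side involves only variables that precede the left side. So the finitely many unknowns in $E$ are determined one after another, each by its own equation.

It follows that $F$ has dense image. Taking $E$ inside one row shows the same for $g$. Both images are compact, so both maps are onto.
\end{proof}

\begin{lem}\label{lem:fair}
If $F(s,o,r,m)=0$, then $(s,m)$ is a fair run.
\end{lem}

\begin{proof}
By \eqref{eq:s} it is a run with zero delays. Let $i_1<\dots<i_5$ be as in the definition of fairness, write $m_j(t)=m(i_j,t)$, and consider only sufficiently negative $t$. Unflagged cells pass $m$ to the right and $r$ to the left, so
\[
m(i_j-1,t)=m_{j-1}(t)\quad(j\geq2),\qquad r(i_j+1,t)=m_{j+1}(t-1)\quad(j\leq4).
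\]
Let $j\in\{2,3,4\}$. Then \eqref{eq:m} reads
\begin{equation}\label{eq:nor}
m_j(t)=(1-m_{j-1}(t))(1-m_{j+1}(t-1)).
\end{equation}
Suppose $m_j(t)=1$. Equation \eqref{eq:m} at $i_{j+1}$ gives $m_{j+1}(t)=0$, and at $i_{j-1}$ it gives $m_{j-1}(t+1)=0$. By \eqref{eq:nor}, $m_j(t+1)=1$.

Thus $m_2,m_3,m_4$ are initially non-decreasing, hence initially constant. By \eqref{eq:nor} with $j=3$, the three constants are not all $0$. If $m_j$ is initially $1$, we have just seen that $m_{j+1}$ is initially $0$.
\end{proof}

In particular every rule has a fair run, so we shall never have to exhibit one. It remains to find a rule all of whose fair runs compute $P$.

\section{Formation of colonies}\label{sec:colonies}

In this section and the next we define a rule $R_k$ for every large $k$. Put
\[
n=2^k,\qquad G=5^n,\qquad \Delta=12G.
\]
A state is a list of fields, some of which make up the message. One field is the flag $\varphi$. A field whose content is out of range is read as having a default value, so that the rule is defined on all states. The rule writes only values in range.

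\subsection{Relays}

Suppose that the state of a cell determines whether it belongs to a certain set $W$, and that at each time every cell of $W$ computes a \emph{datum} from the arguments of $f$. A \emph{rightward relay from $W$} is a field of the message which is updated as follows. A cell of $W$ sets it to its datum. Any other cell sets it to the value it receives from the left. Leftward relays are defined symmetrically.

Suppose that in some run $W$ is independent of time and meets every interval of $G$ cells. Passing a value to an adjacent cell takes between $1$ and $3$ steps. So every cell receives the data of the nearest cell of $W$ strictly to its left, with a delay which is independent of time and lies in $[1,3G]$.

The cells of $W$ may append to their data the entries they receive, keeping four entries in all. In this way each of them receives the data of the four nearest cells of $W$ on each side, with time-independent delays in $[1,\Delta]$.

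\subsection{Choosing leaders}

The state contains bits $b_1,\dots,b_n$. Let $W_j$ be the set of cells with $b_1=\dots=b_j=1$, so that $\Z=W_0\supseteq W_1\supseteq\dots\supseteq W_n$. A priori these sets depend on time. The cells of $W_n$ are the \emph{leaders}.

The bit $b_j$ is updated by a part of the rule that we call \emph{stage $j$}. It has two relays from $W_{j-1}$, through which each cell of $W_{j-1}$ receives the bit $b_j$ and the mark of the four nearest cells of $W_{j-1}$ on each side. The nearest one on each side is a \emph{neighbor}. At a given time, a cell of $W_{j-1}$ is
\begin{itemize}
\item \emph{needy} if, according to its own bit and the bits it receives, it is one of five consecutive cells of $W_{j-1}$ with $b_j=0$;
\item \emph{ready} if it is needy, its mark is $1$, the mark it receives from its right neighbor is $0$, and the bits $b_j$ it receives from both neighbors are $0$.
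\end{itemize}
In a cell of $W_{j-1}$ the bit $b_j$ changes in exactly two situations.
\begin{itemize}
\item \emph{Promotion.} If the cell is ready at all times in $[t-2\Delta,t]$, then $b_j$ changes from $0$ to $1$ at step $t$. This is implemented by a counter of consecutive ready times, capped at $2\Delta$.
\item \emph{Demotion.} If $b_j=1$ and the cell receives $b_j=1$ from a neighbor, then $b_j$ changes to $0$.
\end{itemize}
Cells outside $W_{j-1}$ set $b_j$ and the counter to $0$.

A cell which is needy at some stage at time $t$ is flagged at time $t+1$. A cell which is neither needy nor a leader at time $t$ is unflagged at time $t+1$. The flag of a leader which is not needy is specified in the next section, and is irrelevant to the following statement.

\begin{prop}\label{prop:colonies}
In a fair run of $R_k$ no cell is ever needy. Each $W_j$ is independent of time and unbounded in both directions, and the distance between its consecutive elements lies in $[2^j,5^j]$.
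\end{prop}

\begin{proof}
We use induction on $j$. Assume that $W_{j-1}$ is as stated and that no cell is ever needy at a stage less than $j$. Then the relays of stage $j$ have time-independent delays in $[1,\Delta]$. Also, every flagged cell belongs to $W_{j-1}$, because this set contains the leaders and all cells that are needy at stage $j$ or later. Write $b(i,t)$ for the bit $b_j$ of $i\in W_{j-1}$.

\emph{(i) Two neighbors are never promoted within $\Delta$ steps of each other.} Suppose the neighbors $i<i'$ are promoted at steps $t,t'$ with $|t-t'|\leq\Delta$, and let $\delta$ be the delay from $i'$ to $i$. The mark of $i'$ is $1$ throughout $[t'-2\Delta,t']$, and $0$ throughout $[t-\delta-2\Delta,t-\delta]$. These intervals intersect, since $|t'-(t-\delta)|\leq2\Delta$. This is a contradiction.

\emph{(ii) A promoted cell is never demoted afterwards.} Let $i$ be promoted at step $t$. For each neighbor $i'$ we have $b(i',t-\delta)=0$, where $\delta$ is the delay from $i'$ to $i$, and by (i) the cell $i'$ is not promoted at any step in $[t-\Delta,t+\Delta]$. Suppose $u>t$ is the first step at which $i$ is demoted or one of its neighbors is promoted. Then $b(i,\cdot)=1$ on $[t+1,u]$, and $b(i',\cdot)=0$ on $[t-\delta,u]$ for both neighbors. The second fact shows that $i$ is not demoted at step $u$. So a neighbor is promoted, and $u>t+\Delta$. By the first fact this neighbor receives the bit $1$ from $i$ at time $u$, so it is not ready. Hence there is no such $u$.

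\emph{(iii) No cell is ever demoted.} Suppose $i$ is demoted at step $u$. By (ii) it was not promoted earlier, so $b(i,t)=1$ for all $t\leq u$. Some neighbor $i'$ has $b(i',u-\delta)=1$, with $\delta$ as before. Up to time $u$ this neighbor always receives $1$ from $i$, and so is not promoted. Therefore $b(i',t)=1$ for all $t\leq u-\delta$. But then $i$ is demoted at step $u-1$, which contradicts $b(i,u)=1$.

It follows that $b(i,t)$ is non-decreasing in $t$. Let $b^-(i)$ be its initial value.

\emph{(iv) No five consecutive cells of $W_{j-1}$ have $b^-=0$.} Five such cells would initially be needy, and hence flagged. The other cells between them lie outside $W_{j-1}$ and are unflagged. By fairness, one of the middle three initially has mark $1$ while its right neighbor has mark $0$. This cell is initially ready, so it is promoted at arbitrarily early steps. This contradicts $b^-=0$.

Since $b(i,t)\geq b^-(i)$ for all $t$, it follows from (iv) that no cell is ever needy at stage $j$. So there are no promotions, and $b$ is independent of time. By (iii), two neighbors cannot both have $b=1$. Together with (iv), this shows that consecutive elements of $W_j$ are between $2$ and $5$ places apart in $W_{j-1}$, which completes the induction.
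\end{proof}

A \emph{colony} consists of a leader and the cells between it and the next leader on its right. In a fair run the colonies are independent of time, and each has between $2^n$ and $G$ cells.

\section{Self-simulation}\label{sec:simulation}

We now complete the definition of $R_k$ so that its colonies behave as cells of $R_{k+1}$. Messages of $R_k$ will be padded to $n^2$ bits and states to $n^3$ bits. Thus $R_{k+1}$ has messages of $4n^2$ bits and states of $\ell=8n^3$ bits. A state of $R_k$ will contain a field of $k$ bits, its \emph{word}. The \emph{summary} of a state consists of its message, flag and word.

Fix a universal Turing machine $U$ with a single one-sided tape, which runs the program found at the end of its input on the whole input, with polynomial overhead. The definition of $R_k$ uses a string $\pi$, the same for all $k$, which for the moment is arbitrary. Put
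\[
N=2^n-1,\qquad T=6N\Delta .
\]

\subsection{The tape}

Each cell has an \emph{address}, which is part of its message. A leader sets its address to $0$. Any other cell sets it to $\min(a+1,G)$, where $a$ is the address it receives from the left. In a fair run the address of a cell is therefore its distance from its leader. Each cell also holds a tape symbol of $U$. The cells with addresses $1,\dots,N$ are the \emph{squares} of the colony's tape.

The leader issues \emph{commands} through a rightward relay from $W_n$. A command names a square and says either ``read'' or ``write $\gamma$''. A cell which receives a command naming its address performs the write, if there is one, and puts its symbol in a \emph{reply} field of its message. Every other cell copies the reply it receives from the right.

The leader always issues the same command at $\Delta$ consecutive times. In a fair run a command reaches every square within $3G$ steps, the reply returns within $3G$ more, and each square receives the commands in the order in which they were issued. Hence each write is completed within its $\Delta$ steps, and the reply received at the last of the $\Delta$ steps of a read is the current symbol of the named square.

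\subsection{The work period}

A leader has a \emph{clock} in $\Z/T\Z$, which increases by $1$ at each step. A \emph{period} is an interval of $T$ times beginning with clock value $0$. The leader also has
\begin{itemize}
\item registers for the head position, internal state and scanned symbol of $U$;
\item for each side, a \emph{buffer} and an \emph{inbox}, each holding a message of $R_{k+1}$;
\item an \emph{input} register, holding two messages of $R_{k+1}$ and a mark;
\item a \emph{draft} and an \emph{output} register, each holding the summary of a state of $R_{k+1}$.
\end{itemize}
At the step in which the clock passes from $T-1$ to $0$, the leader copies the draft to the output, copies its two inboxes and its mark to the input, and puts $U$ in its starting state at square $1$.

A period consists of three phases of $N$ rounds each. A round lasts $2\Delta$ steps, which allows one read followed by one write.
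\begin{enumerate}
\item In the first phase the leader goes through the squares in order. It leaves the first $\ell$ squares as they are, except that a symbol which is not a bit is replaced by $0$. On the following squares it writes the content of the input register, the number $k+1$ and the string $\pi$, with separators, as far as they fit. It blanks the remaining squares.
\item In the second phase it performs one step of $U$ per round, and idles once $U$ has halted or tries to leave the $N$ squares.
\item In the third phase it reads the squares in order, and fills the draft register with the bits that follow square $\ell$.
\end{enumerate}

\subsection{Communication}

Adjacent leaders exchange the messages in their output registers, one bit at a time, through two more relays from $W_n$. At clock value $a<4n^2$ the datum is the pair consisting of $a$ and bit number $a$ of the message. At other clock values it is blank. A leader which receives such a pair stores the bit at position $a$ of its buffer for that side. When $a=4n^2-1$ it also copies the completed buffer to the inbox.

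A leader which is not needy sets its own flag equal to the flag in its output register.

Finally, a rightward relay from $W_n$ carries the word in the output register, which has $k+1$ bits. Every cell takes the first $k$ bits of the word it receives. If they form a word of $\mathcal T$, this becomes its own word. Otherwise its word becomes the lexicographically first word of length $k$ in $\mathcal T$. Thus every word occurring in a run of $R_k$ belongs to $\mathcal T$.

This completes the definition of $R_k$. The message consists of the relays, the address and the reply, and has $O(n)$ bits. The other fields have $O(n^2)$ bits in total. The constants do not depend on $\pi$, so for large $k$ the fields fit within the lengths announced above.

\begin{lem}\label{lem:program}
One can choose $\pi$ and $k_0$ so that the following holds for every $k\geq k_0$. Whatever bits are on the first $\ell$ squares and in the input register, the string prepared in the first phase fits on the tape. On this string $U$ halts within $N$ steps without leaving the tape. It leaves the result of the corresponding transition of $R_{k+1}$ on the first $\ell$ squares, followed by its summary.
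\end{lem}

\begin{proof}
There is one algorithm which, given a state, two messages, a mark, $k$ and $\pi$, computes the transition of $R_k$ and the summary of the result in time polynomial in $2^k+|\pi|$. Indeed, a transition consists of arithmetic and copying on fields of polynomial length, a look-up in $\pi$, at most one step of $U$, and at most $2^k+1$ tests of membership in $\mathcal T$. It does not evaluate $R_{k+1}$, so the definition is not circular.

Let $\pi$ be a program for this algorithm. The time and space that $U$ needs for a transition of $R_{k+1}$ are then polynomial in $n=2^k$, while $N=2^n-1$.
\end{proof}

Fix such $\pi$ and $k_0$.

\begin{prop}\label{prop:simulation}
Let $k\geq k_0$. For every fair run $(s,m)$ of $R_k$ there is a fair run $(s',m')$ of $R_{k+1}$ such that:
\begin{enumerate}
\item[(a)] $s'$ is computed from $s$ and $k$ by a fixed algorithm;
\item[(b)] every word occurring in $s$ is a prefix of a word occurring in $s'$;
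\item[(c)] if no cell is ever flagged in $s'$, then none is flagged in $s$.
\end{enumerate}
\end{prop}

\begin{proof}
By proposition \ref{prop:colonies} the colonies are independent of time. Number them in order by $I\in\Z$, with colony $0$ containing cell $0$. The periods of colony $I$ begin at the times $\theta_I+T\tau$, $\tau\in\Z$, for some $0\leq\theta_I<T$. Let $s'(I,\tau)$ be the content of the first $\ell$ squares at the beginning of period $\tau$, and let $m'(I,\tau)$ be the mark in the input register during that period. Statement (a) is clear, since the colonies and the numbers $\theta_I$ can be read from the row $s_0$.

Apply lemma \ref{lem:program} to period $\tau-1$. It shows that $s'(I,\tau)$ is a state of $R_{k+1}$, and that the output register holds its summary throughout period $\tau$. Applied to period $\tau$, it shows that $s'(I,\tau+1)$ is obtained by the transition of $R_{k+1}$ from $s'(I,\tau)$ and the input register.

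We must identify the messages in that register. Let $J=I\pm1$. The relay from the leader of $J$ to the leader of $I$ has constant delay. So the message of $s'(J,\sigma)$ occupies the corresponding inbox of $I$ during the $T$ times beginning at $\theta_J+T\sigma+c$, where $c$ is independent of $\sigma$ and
\[
0<c\leq4n^2+3G<T .
\]
The input register for period $\tau$ is copied from the inbox at time $\theta_I+T\tau-1$. It therefore contains the message of $s'(J,\tau-\delta)$, where
\[
\delta=\left\lceil\frac{\theta_J-\theta_I+c+1}{T}\right\rceil .
\]
The numerator lies strictly between $-T$ and $2T$. So $\delta\in\{0,1,2\}$, and $\delta$ is independent of $\tau$. Hence $(s',m')$ satisfies \eqref{eq:run} for $R_{k+1}$.

No cell of $s$ is ever needy. Thus a cell is flagged at time $t+1$ exactly when it is the leader of a colony $I$, the time $t$ belongs to period $\tau$ of that colony, and $I$ is flagged at time $\tau$ in $s'$. This proves (c).

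It also gives fairness. Suppose $I_1<\dots<I_5$ are initially flagged in $s'$, and the other cells between them are initially unflagged. Then the same is true in $s$ of the leaders of these five colonies. For some $j\in\{2,3,4\}$ the leaders of $I_j$ and $I_{j+1}$ therefore initially have marks $1$ and $0$. The marks $m'$ are samples of the leaders' marks, so initially $m'(I_j,\tau)=1$ and $m'(I_{j+1},\tau)=0$.

Finally, every word received by a cell of $s$ comes from an output register, so it occurs in $s'$ and belongs to $\mathcal T$. Its prefix of length $k$ also belongs to $\mathcal T$, and the cell adopts it unchanged. This proves (b).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Let $F,g,h$ be the CA associated with the rule $R_{k_0}$ in section \ref{sec:runs}, and let $X=F^{-1}(0)$.

\begin{proof}[Proof of theorem \ref{thm:implicit}]
By lemma \ref{lem:onto}, $g$ is onto and $X$ is non-empty. We show that $X$ computes $P$.

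Let $x\in X$. By lemma \ref{lem:fair} it contains a fair run of $R_{k_0}$. Applying proposition \ref{prop:simulation} repeatedly gives a fair run of $R_k$ for every $k\geq k_0$, whose states $s^k(i,t)$ are computable from $x,k,i,t$. Let $u_{k_0}$ be the word of $s^{k_0}(0,0)$. Given a word $u_k$ occurring in $s^k$, search through $s^{k+1}$ for a word $u_{k+1}$ extending it. The search succeeds by proposition \ref{prop:simulation}(b). All the $u_k$ belong to $\mathcal T$, so their union is a point of $P$, and we have computed it from $x$.

Thus $X$ has maximal Medvedev degree and contains no computable point. In particular it contains no periodic point. As it is a $\Z^2$-SFT, none of its points is fixed by a non-zero translation.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:periodic} and \ref{thm:medvedev}]
Let $F_d$ be the CA on $\Sigma^{\Z^d}$ which applies $F$ to each plane $\Z^2\times\{u\}$, $u\in\Z^{d-2}$. The first statement of lemma \ref{lem:onto} holds for $F_d$, plane by plane. Define a CA $H$ with alphabet $\{0,1\}\times\Sigma$ by $H(a,x)=(a,y)$, where
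\[
y(v)=\begin{cases}F_d(x)(v)&\text{if }a(v)=1,\\ x(v)&\text{if }a(v)=0.\end{cases}
\]
It fixes the constant configuration with symbol $q=(0,0)$.

Let $(a,y)$ be finite, and let $E$ be the finite set on which $a=1$. The preimages of $(a,y)$ are the pairs $(a,x)$ with $x=y$ off $E$ and $F_d(x)=y$ on $E$. By lemma \ref{lem:onto} there is exactly one, and it is finite. So $H$ permutes the finite configurations. These are dense, so $H$ is onto.

The preimages of the constant configuration with symbol $(1,0)$ are the pairs $(1,x)$ such that every plane of $x$ belongs to $X$. Restricting to one plane shows that this set computes $X$. It therefore has maximal Medvedev degree, and contains no computable or periodic configuration.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:undecidable}]
Given a Turing machine $\mathcal M$, modify the rules as follows: if $\mathcal M$ halts within $k$ steps, then $R_k$ always sets the flag to $0$. The test takes polynomial time, so lemma \ref{lem:program} still holds, with $\pi$ and $k_0$ computable from $\mathcal M$. Propositions \ref{prop:colonies} and \ref{prop:simulation} hold for each $k\geq k_0$ at which the modification is not in force. We obtain from $\mathcal M$, effectively, an SFT $X$ and a surjective CA $H$ as above. The constant configuration $(1,0)$ has a periodic preimage under $H$ if and only if $X$ has a periodic point. We show that this happens if and only if $\mathcal M$ halts.

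If $\mathcal M$ does not halt, the proof of theorem \ref{thm:implicit} applies, and $X$ has no periodic point.

Suppose $\mathcal M$ halts, and let $K\geq k_0$ be least such that it halts within $K$ steps. A point of $X$ gives fair runs of $R_{k_0},\dots,R_K$, the last of which has no flags. By proposition \ref{prop:simulation}(c), no flag occurs in any point of $X$. By compactness there is a $t_0$ such that no one-sided solution $(x_t)_{t\geq0}$ of \eqref{eq:implicit} has a flag in a row $t\geq t_0$.

Build a one-sided solution starting from a constant row. Every periodic row has a periodic successor, because each of \eqref{eq:r} and \eqref{eq:m} describes a two-state automaton reading a periodic input. From row $t_0$ on there are no flags, so we may take $r=m=0$, and the horizontal period no longer grows. Hence two rows coincide. Repeating the rows between them gives a periodic point of $X$.
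\end{proof}

\section{Open problems}\label{sec:problems}

Our automaton is not injective on periodic configurations, and we have not settled question (C).

\begin{problem*}
If a CA on $\Z^d$, $d\geq2$, is injective on periodic configurations, is it surjective on finite ones?
\end{problem*}

The map $h$ in theorem \ref{thm:implicit} destroys information, and this is what allows colonies to form from an arbitrary row. The next question asks whether that is necessary. It is related to the old problem of whether a surjective CA has dense periodic orbits \cite{BK}.

\begin{problem*}
If $g$ and $h$ are both onto, must \eqref{eq:implicit} have a periodic solution?
\end{problem*}

Finally, our fiber maps computably into every non-empty SFT, but these maps need not commute with the shift. Surjectivity is decidable in one dimension, so the solution sets of recursions \eqref{eq:implicit} form an effectively enumerable family of non-empty SFTs. The argument of \cite{Hoc} then shows that some non-empty $\Z^2$-SFT receives no block map from any of them, since otherwise non-emptiness would be recursively enumerable. This reasoning does not cover general fibers, because surjectivity is not recursively enumerable in two dimensions \cite{Kar1}.

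\begin{problem*}
Does every non-empty $\Z^2$-SFT receive a block map from the fiber of some surjective CA over a constant configuration?
\end{problem*}

\end{document}
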